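\documentclass[final]{siamltex}
\usepackage{amssymb, amsmath}

\newtheorem{exam}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}
\def\ord{\mathrm{ord}}
\def\hit{\mathrm{hit}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\Hi{\mathcal{H}_\infty}
\def\Ht{\mathcal{H}_2}

\title{Smallest linearizations within a tolerance and the complexity of optimal model reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper $n$-by-$n$ rational matrix function of least order $r$ has a linearization of dimension $n+r$, and $r$ is computable in polynomial time. We study what happens when the function may first be perturbed within a tolerance. This is the problem of optimal model reduction, and we show that it is intractable in both standard norms. First, for the uniform norm on the imaginary axis, we prove that the smallest attainable dimension is NP-hard to approximate within any constant factor, even if the tolerance may be exceeded by a small fixed proportion. In particular, unless $\mathrm{P}=\mathrm{NP}$, the optimal $\Hi$ error at a given order has no polynomial-time approximation scheme. Second, we prove that optimal $\Hi$ model reduction is NP-hard already for systems with one input and one output. Third, we prove the same for optimal $\Ht$ model reduction. All results hold whether or not the reduced model is required to be stable.
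\end{abstract}

\section{Introduction}
Consider a linear time-invariant (LTI) system and its transfer function,
\begin{equation}\label{lti}
\Sigma:\ \begin{array}{l}\dot x(t)=Ax(t)+Bu(t)\\ y(t)=Cx(t)+Du(t),\end{array}
\qquad G(\lam):=D+C(\lam I-A)^{-1}B .
\end{equation}
The smallest size of $A$ in a realization (\ref{lti}) of $G(\lam)$ is the {\em least order}, or McMillan degree, of $G(\lam)$. If the realization is minimal, then the zeros of $G(\lam)$ are the eigenvalues of the Rosenbrock system matrix~\cite{rosenbrock}
$$
\mathcal S(\lam):=\left[\begin{array}{c|c} D& C\\ \hline B& A-\lam I\end{array}\right].
$$

Alam and Behera~\cite{AB}, following Su and Bai~\cite{SB}, turned this fact into a direct method for rational eigenvalue problems. They asked for a pencil of smallest dimension that carries the zero structure of an $n$-by-$n$ rational matrix function. Their linearizations have dimension $\max(m,1)\,n+r$, where $m$ is the degree of the polynomial part and $r$ is the least order of the strictly proper part. For a proper function the dimension is $n+r$. The theory has since been extended to the structure at infinity~\cite{ADMZ} and to structured functions~\cite{DQV}.

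The method starts from a minimal realization, and in practice minimality is only meaningful up to a tolerance. The data are inexact, and often $G(\lam)$ is itself a rational approximation of a nonlinear eigenvalue problem~\cite{LMPV}. Since the cost of the eigensolver is governed by the dimension of the pencil, one wants to solve the following problem.

\vspace{1ex}
{\sc Problem-I.} Given $G(\lam)$ and $\gamma>0$, find the smallest dimension of a linearization of a rational matrix function $F(\lam)$ with $\|G-F\|_\infty\le\gamma$.
\vspace{1ex}

Exchanging the roles of order and error gives the classical problem of optimal model reduction~\cite{antoulas}.

\vspace{1ex}
{\sc Problem-II.} Given a stable $G(\lam)$ and an integer $k$, minimize $\|G-F\|_\infty$, or $\|G-F\|_2$, over all stable $F(\lam)$ of least order at most $k$.
\vspace{1ex}

In the Hankel norm, the analogue of {\sc Problem-II} was solved explicitly by Adamjan, Arov and Krein~\cite{AAK} and by Glover~\cite{glover}. No such solution has been found in the $\Hi$ norm, and the question appears in the collection of unsolved problems~\cite{AA}. The optimal error lies between $\sigma_{k+1}$ and $\sum_{j>k}\sigma_j$, where the $\sigma_j$ are the Hankel singular values~\cite{glover}. The problem can be written as a system of linear matrix inequalities with a rank constraint~\cite{grigoriadis}. In the scalar case it has a convex relaxation whose guaranteed loss grows with $k$~\cite{megretski}.

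In the $\Ht$ norm, the first-order optimality conditions go back to Meier and Luenberger~\cite{ML}, and they underlie the standard iteration for finding local optima~\cite{GAB}. The known methods for finding a global optimum solve polynomial systems of exponential size, see for example~\cite{HMC}.

Both versions of {\sc Problem-II} are nonconvex, but this does not decide their complexity. Best Hankel-norm approximation is nonconvex too. Several design problems of linear systems theory are known to be NP-hard~\cite{BT}, and static output feedback stabilization~\cite{lofberg, ACNT} and minimal positive realization~\cite{liu} have recently joined them. To the best of our knowledge, no hardness result was available for {\sc Problem-I} or {\sc Problem-II}. We prove the following.

\begin{itemize}
\item[(a)] The optimal dimension in {\sc Problem-I} is NP-hard to approximate within a logarithmic factor. For every constant $\kappa$ there is $\vartheta>0$ such that the problem remains NP-hard when the dimension may be $\kappa$ times too large and, at the same time, the error may be $1+\vartheta$ times too large (Corollary~\ref{cor:main}).
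\item[(b)] {\sc Problem-I} and the $\Hi$ version of {\sc Problem-II} are NP-hard for scalar functions (Theorem~\ref{thm:scalar}).
\item[(c)] The $\Ht$ version of {\sc Problem-II} is NP-hard for scalar functions. With one input and several outputs it has no fully polynomial-time approximation scheme, unless $\mathrm P=\mathrm{NP}$ (Corollary~\ref{cor:h2}).
\end{itemize}

Thus, unless $\mathrm P=\mathrm{NP}$, the Hankel-norm theory has no efficiently computable counterpart in either norm. We mention two limitations. The constant $\vartheta$ in (a) is small. The scalar reductions use numbers of polynomial bit length but exponential magnitude, so they do not exclude approximation schemes for scalar systems.

The proofs of (a) and (b) share one construction. A narrow resonance of $G(\lam)$ whose peak is close to the tolerance imposes a linear inequality on the value of $F(\lam)$ at that frequency. If the resonance is repeated often enough, then a function of low order cannot follow all the copies. In this way any finite system of such inequalities can be imposed at a prescribed frequency.

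The other ingredients are classical. We use the rank property of Loewner matrices~\cite{AAnd, MA}, the reduction of sparsity to the rank of a diagonal matrix (see~\cite{RFP}), and the description of $\Ht$ approximation by Blaschke products (see~\cite{BOW}). The binary choices in (b) come from non-uniqueness of complex rational approximants, a phenomenon studied in~\cite{GT}.

The paper is organized as follows. Section~2 fixes the computational problems and collects known facts. Section~3 constructs rational matrix functions that encode linear inequalities. Sections~4, 5 and~6 prove (a), (b) and (c), respectively.\\

{\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\langle x,y\rangle:=y^*x$. We set $\|F\|_\infty:=\sup_{t\in\R}\|F(it)\|$. For a column vector $F(\lam)$ we set $\|F\|_2^2:=\frac1{2\pi}\int_\R\|F(it)\|^2dt$. The least order of a proper $F(\lam)$ is denoted by $\ord(F)$. We call $F(\lam)$ {\em real} if its coefficients are real, and {\em stable} if it is proper and all its poles lie in the open left half-plane. The diagonal part of a square matrix $Y$ is denoted by $\diag(Y)$.

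\section{Least orders and Loewner matrices}
Throughout, the given function $G(\lam)$ is real, stable and strictly proper. It is specified by a realization with rational entries written in binary. All approximants are real. An approximant at finite uniform distance from $G(\lam)$ is proper and has no poles on the imaginary axis.

\begin{definition}[Least order within a tolerance]
For $\gamma>0$ define
$$
r_\gamma(G):=\min\{\ord(F):\ \|G-F\|_\infty\le\gamma\}.
$$
Define $r^s_\gamma(G)$ in the same way, with $F(\lam)$ restricted to be stable.
\end{definition}

Clearly $r_\gamma(G)\le r_\gamma^s(G)$. If $G(\lam)$ is $n$-by-$n$, then the answer to {\sc Problem-I}, for linearizations in the sense of~\cite{AB}, is $n+r_\gamma(G)$. The decision version of {\sc Problem-II} in the $\Hi$ norm asks whether $r_\gamma^s(G)\le k$. Our upper bounds will use stable approximants, and our lower bounds will hold for all approximants.

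Every function that we construct is a sum of terms
\begin{equation}\label{pair}
\frac{R}{\lam+w-i\xi}+\frac{\overline R}{\lam+w+i\xi},\qquad w>0,
\end{equation}
in which $w$, $\xi$, $\re R$ and $\im R$ are rational. Such a term is real and stable. It has the rational realization
$$
A=\begin{bmatrix}-wI&-\xi I\\ \xi I&-wI\end{bmatrix},\qquad B=\begin{bmatrix}I\\0\end{b matrix},\qquad C=2\begin{bmatrix}\re R&-\im R\end{bmatrix},\qquad D=0.
$$

Our lower bounds on orders come from the following well known fact~\cite{AAnd, MA}.

\begin{lemma}[Loewner matrix]\label{loewner}
Let $F(\lam)$ be proper with no poles on the imaginary axis. Let $s_j$ and $t_l$ be real numbers with $s_j\ne t_l$ for all $j,l$. Then the block matrix with blocks $(F(is_j)-F(it_l))/(s_j-t_l)$ has rank at most $\ord(F)$.
\end{lemma}

\begin{proof}
For a minimal realization, the $(j,l)$ block is the product of $-iC(is_jI-A)^{-1}$ and $(it_lI-A)^{-1}B$. Hence the matrix factors through a space of dimension $\ord(F)$.
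\end{proof}

Let $\mathcal E$ be a nonempty family of nonempty subsets of $\{1,\dots,p\}$. A {\em hitting set} is a set that meets every member of $\mathcal E$. Its smallest size is denoted by $\hit(\mathcal E)$. We use the following results.

\begin{theorem}\label{known}
\begin{itemize}
\item[(a)] {\rm\cite{GJ}} {\sc Partition} is NP-complete: given positive integers $a_1,\dots,a_N$, decide whether some subset has sum $\frac12\sum_j a_j$.
\item[(b)] {\rm\cite{GJS}} It is NP-hard to compute the least number of edges that join the two halves in a bisection of the vertex set of a graph.
\item[(c)] {\rm\cite{DGKR}} For every constant $\kappa\geq 1$ there is $d$ with the following property. Given $h\geq 1$ and a family $\mathcal E$ of $d$-element sets, it is NP-hard to distinguish $\hit(\mathcal E)\le h$ from $\hit(\mathcal E)>\kappa h$.
\item[(d)] {\rm\cite{DS}} There is $c>0$ such that it is NP-hard to approximate $\hit(\mathcal E)$ within the factor $c\log(\mbox{input size})$.
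\end{itemize}
\end{theorem}

In Sections~5 and~6 the input of a reduction determines an integer $W\ge2$ of polynomial bit length, and the construction depends on a small parameter $\eps$. There $O(x)$ denotes a quantity of modulus at most $W^cx$, where $c$ is an absolute constant. We take $\eps:=W^{-c'}$ for a sufficiently large absolute integer constant $c'$. Thus $\eps$ has polynomial bit length, and each of the finitely many terms $O(\eps)$ in a proof is as small as required.

\section{Encoding linear inequalities by resonances}
We first describe the inequalities that can be imposed on an approximant.

\begin{definition}[Test]
A {\em test} is a pair $(P,c)$, where $P\in\C^{n\times n}$ is a nonzero partial isometry with rational real and imaginary parts and $c$ is a rational number. A matrix $Y$ {\em passes the test with slack} $s$ if
$$
\re\langle Yx,Px\rangle\ \ge\ c-s\qquad\mbox{for all unit vectors } x\in(\ker P)^\perp .
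$$
We say that $Y$ {\em passes the test} if this holds with $s=0$.
\end{definition}

\begin{exam}\label{ex:tests}\em
For $n=1$, four tests with $P=1,-1,i,-i$ confine $Y$ to a given rectangle with sides parallel to the axes. For general $n$, suppose that $Y$ passes the four tests $(\zeta I,-b)$, $\zeta\in\{\pm1,\pm i\}$, with slack $s$. Then the Hermitian and skew-Hermitian parts of $Y$ have norm at most $b+s$. Hence $\|Y\|\le 2(b+s)$. $\blacksquare$
\end{exam}

The next lemma shows that a small matrix that passes a test cancels, to first order, the excess of a resonance of height $1+c$.

\begin{lemma}\label{disc}
Let $0<\eta\le1/8$. Let $(P,c)$ be a test with $|c|\le\eta$, and set $\rho:=1+c$. If $\|Y\|\le\eta$ and $Y$ passes the test, then
$$
\|zP-Y\|\le1+6\eta^2\qquad\mbox{whenever } |z-\rho/2|\le\rho/2 .
$$
\end{lemma}

\begin{proof}
Choose orthonormal bases in the domain and in the codomain so that $P=I\oplus0$, and partition $Y=[Y_{jl}]$ accordingly. The test says that $Y_{11}+Y_{11}^*-2cI$ is positive semidefinite. Hence
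$$
\|\tfrac\rho2I-Y_{11}\|\le\sqrt{\rho^2/4-\rho c+\eta^2}\le\frac\rho2-c+\frac{\eta^2}{\rho}\le\alpha:=\frac\rho2-c+2\eta^2 .
$$
The other three blocks of $\frac\rho2P-Y$ have norm at most $\eta$. So $\|\frac\rho2P-Y\|$ is at most the largest eigenvalue of $\left[\begin{smallmatrix}\alpha&\eta\\ \eta&\eta\end{smallmatrix}\right]$. Since $\alpha-\eta\ge1/4$, this eigenvalue is at most $\alpha+\eta^2/(\alpha-\eta)\le\alpha+4\eta^2$. Therefore $\|zP-Y\|\le\rho/2+\alpha+4\eta^2=1+6\eta^2$.
\end{proof}

\begin{theorem}[Encoding]\label{encode}
Let $0<\eta\le1/8$, $0<\delta\le1$ and $L\ge1$ be rational, and let $K\ge1$ be an integer. Let $\Omega$ be a finite set of positive rational numbers. For each $\omega\in\Omega$ let $\mathcal T_\omega$ be a nonempty list of tests $(P,c)$ with $|c|\le\eta$. In time polynomial in $K$ and in the length of these data, one can construct a real, stable, strictly proper $n$-by-$n$ function $G(\lam)$ with $\|G\|_\infty\le2$ and with the following properties.
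\begin{itemize}
\item[(a)] Let $F(\lam)$ be real with $\|F\|_\infty\le\eta$, and let $t\mapsto F(it)$ be $L$-Lipschitz. If $F(i\omega)$ passes all tests in $\mathcal T_\omega$ for every $\omega\in\Omega$, then
$$\|G-F\|_\infty\le1+6\eta^2+\delta .$$
\item[(b)] Let $\ord(F)\le K$ and $\|G-F\|_\infty\le1+\tau$, where $0\le\tau\le1$. Then for every $\omega\in\Omega$ there is $\tilde\omega\in[\omega,\omega+\delta]$ such that $F(i\tilde\omega)$ passes all tests in $\mathcal T_\omega$ with slack $\tau+\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Q$ be the largest length of a list. Let $\Delta_0$ be the smallest distance between two points of $\Omega\cup\{0\}$. Set
$$
\delta_1:=\min\Big(\frac{\delta}{L+2},\frac{\Delta_0}2\Big),\qquad
\Delta:=\frac{\delta_1}{K+1},\qquad
\mu:=\frac{\delta_1\Delta}{16(K+1)Q}.
$$
Number the tests in each list $l=0,1,\dots$. To the $l$-th test $(P,c)$ in $\mathcal T_\omega$ assign the $K+1$ {\em centers}
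$$
\xi=\omega+g\Delta+l\mu,\qquad g=0,\dots,K,
$$
and for each of them put $P_\xi:=P$ and $\rho_\xi:=1+c$. The centers with the same $\omega$ and $g$ form a {\em group}.

Since $Q\mu\le\Delta/2$, the centers belonging to $\omega$ lie in $[\omega,\omega+\delta_1-\Delta/2]$. Centers in different groups are at least $\Delta/2$ apart. Any two of the numbers $\pm\xi$ are at least $\mu$ apart. Let $N_0$ be the number of centers, set $w:=\mu\delta_1/(8N_0)$, and define
$$
G(\lam):=\sum_\xi\rho_\xi w\left(\frac{P_\xi}{\lam+w-i\xi}+\frac{\overline{P_\xi}}{\lam+w+i\xi}\right).
$$
This is a sum of terms of the form (\ref{pair}), and it is constructed in polynomial time.

Each of the $2N_0$ fractions, with its factor $\rho_\xi w$, has norm at most $4w/\mu$ at every frequency whose distance from its peak is at least $\mu/2$. Therefore, for $t\ge0$,
\begin{equation}\label{local}
\begin{array}{ll}
\displaystyle\Big\|G(it)-\frac{\rho_\xi w}{w+i(t-\xi)}P_\xi\Big\|\le\delta_1&\mbox{ if $|t-\xi|<\mu/2$ for a center $\xi$},\\[2ex]
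\|G(it)\|\le\delta_1&\mbox{ if there is no such center}.
\end{array}
\end{equation}
As $G(\lam)$ is real, it follows that $\|G\|_\infty\le2$.

(a) Both functions are real, so it suffices to consider $t\ge0$. In the second case of (\ref{local}) the error is at most $\eta+\delta_1\le1$. In the first case, let $\xi$ belong to $\omega$, so that $|t-\omega|\le\delta_1$. The number $z:=\rho_\xi w/(w+i(t-\xi))$ satisfies $|z-\rho_\xi/2|=\rho_\xi/2$. By Lemma~\ref{disc},
$$
\|G(it)-F(it)\|\le\|zP_\xi-F(i\omega)\|+\delta_1+L\delta_1\le1+6\eta^2+\delta .
$$

(b) Note that $\|F\|_\infty\le4$. Fix $\omega$, and let $t_g:=\omega+g\Delta$ be the first center of the $g$-th group. We claim that for some $g$
\begin{equation}\label{flat}
\|F(i\xi)-F(it_g)\|\le\delta_1\qquad\mbox{for all centers $\xi$ in the $g$-th group.}
\end{equation}
Suppose not. Then each group contains a center $s_g\ne t_g$ for which there are unit vectors $u_g,v_g$ with $|u_g^*(F(is_g)-F(it_g))v_g|>\delta_1$. Consider the $(K+1)$-by-$(K+1)$ matrix with entries
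$$
\frac{u_g^*\,(F(is_g)-F(it_h))\,v_h}{s_g-t_h},\qquad 0\le g,h\le K .
$$
Its diagonal entries exceed $\delta_1/(Q\mu)=16(K+1)/\Delta$ in modulus. Its other entries are at most $16/\Delta$ in modulus. So it is strictly diagonally dominant and has rank $K+1$. This contradicts Lemma~\ref{loewner} and proves the claim.

Choose $g$ as in (\ref{flat}) and set $\tilde\omega:=t_g$. Let $(P,c)\in\mathcal T_\omega$, and let $\xi$ be its center in the $g$-th group. By (\ref{local}) at $t=\xi$ and by (\ref{flat}),
$$
\|(1+c)P-F(i\tilde\omega)\|\le1+\tau+2\delta_1\le1+\tau+\delta .
$$
Apply this matrix to a unit vector $x\in(\ker P)^\perp$ and take the inner product with the unit vector $Px$. We obtain $1+c-\re\langle F(i\tilde\omega)x,Px\rangle\le1+\tau+\delta$, as required.
\end{proof}

\section{Smallest linearizations are hard to approximate}
We now show that the least order within a tolerance can be made an exact multiple of a hitting number. By adding unused elements, we may assume that the size $p$ of the ground set is a power of two.

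\begin{theorem}\label{thm:hit}
Let $p\ge2$ be a power of two. Let $\mathcal E$ be a nonempty family of nonempty subsets of $\{1,\dots,p\}$, each with at most $d$ elements, and set $\eta:=1/(800d)$. In polynomial time one can construct a real, stable, strictly proper $p$-by-$p$ function $G(\lam)$ such that
$$
r_\gamma(G)=r^s_\gamma(G)=2p\cdot\hit(\mathcal E)\qquad\mbox{for all } \gamma\in[1+7\eta^2,\,1+15\eta^2].
$$
\end{theorem}

\begin{proof}
Identify $\{1,\dots,p\}$ with the vector space $\mathbb F_2^{\log_2p}$. For each $\alpha$ in this space, let $D_\alpha$ be the diagonal matrix with entries $(-1)^{\alpha\cdot x}$. Then
\begin{equation}\label{pinch}
\frac1p\sum_\alpha D_\alpha YD_\alpha=\diag(Y)\qquad\mbox{for all } Y\in\C^{p\times p}.
\end{equation}
For $\alpha\ne0$, half of the signs in $D_\alpha$ are positive. Let $P_\alpha$ be a partial permutation matrix that maps the coordinates with negative sign bijectively to those with positive sign, and annihilates the latter. For $e\in\mathcal E$ let $x_e$ be the normalized indicator vector of $e$. Then $P_e:=x_ex_e^T$ is a rational orthogonal projector.

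Set
$$
\sigma:=\frac{\eta^2}{64p},\qquad v:=\eta\sigma,\qquad \delta:=\frac\sigma2,\qquad L:=\frac{2p}v,\qquad K:=2p^2,
$$
and let $\Omega:=\{j,\ j+\sigma:\ j=1,\dots,p\}$. With $\zeta$ ranging over $\{\pm1,\pm i\}$, we use the following tests.
\begin{itemize}
\item At $j$: $(\zeta P_\alpha,0)$ and $(\zeta P_\alpha^T,0)$ for $\alpha\ne0$, and $(P_e,\eta/(4d))$ for $e\in\mathcal E$.
\item At $j+\sigma$: $(\zeta I,-\eta^2)$.
\end{itemize}
Let $G(\lam)$ be given by Theorem~\ref{encode}. Put $J:=\{\pm1,\dots,\pm p\}$.

{\em Upper bound.} Let $H$ be a smallest hitting set, and let $X$ be the diagonal matrix of its indicator vector. Define
$$
f(\lam):=\sum_{j\in J}\frac{v}{\lam+v-ij},\qquad F(\lam):=\frac\eta2f(\lam)X .
$$
Then $F(\lam)$ is real and stable, and $\ord(F)\le2p|H|$. At any frequency $t$, the terms of $f$ with $|t-j|\ge1/2$ contribute at most $4pv\le\eta$. Hence, for $j=1,\dots,p$,
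$$
\|f\|_\infty\le1+\eta,\qquad|f(ij)-1|\le\eta,\qquad|f(i(j+\sigma))|\le v/\sigma+\eta=2\eta .
$$
So $\|F\|_\infty\le\eta$, and $F(i(j+\sigma))$ passes its tests. Also $F(it)$ is $L$-Lipschitz in $t$.

The matrix $F(ij)$ is diagonal, so it passes the tests with $P_\alpha$ and $P_\alpha^T$. Since $H$ meets $e$, we have
$$
\re\langle F(ij)x_e,x_e\rangle\ge\frac\eta2\cdot\frac{1-\eta}{d}\ge\frac\eta{4d}.
$$
Theorem~\ref{encode}(a) now gives $\|G-F\|_\infty\le1+6\eta^2+\delta\le1+7\eta^2$.

{\em Lower bound.} Let $F(\lam)$ be real with $\|G-F\|_\infty\le1+15\eta^2$. We show that $\ord(F)\ge2p\cdot\hit(\mathcal E)$. Since $\hit(\mathcal E)\le p$, we may assume that $\ord(F)\le K$. For $j=1,\dots,p$, Theorem~\ref{encode}(b) gives points
$$
s_j\in[j,\,j+\delta],\qquad t_j\in[j+\sigma,\,j+\sigma+\delta]
$$
such that $Y_j:=F(is_j)$ and $Z_j:=F(it_j)$ pass their tests with slack $s:=16\eta^2$. Put $s_{-j}:=-s_j$ and $t_{-j}:=-t_j$. The corresponding values of $F$ are $Y_{-j}:=\overline{Y_j}$ and $Z_{-j}:=\overline{Z_j}$.

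By Example~\ref{ex:tests}, $\|Z_j\|\le2(\eta^2+s)$. The same argument shows that, in the partition defined by the signs of $D_\alpha$, both off-diagonal blocks of $Y_j$ have norm at most $2s$. Hence $\|Y_j-D_\alpha Y_jD_\alpha\|\le4s$. By (\ref{pinch}),
\begin{equation}\label{neardiag}
\|Y_j-\diag(Y_j)\|\le4s\qquad\mbox{for all } j\in J .
\end{equation}

The number $\langle\diag(Y_j)x_e,x_e\rangle$ is the mean of the diagonal entries of $Y_j$ indexed by $e$. By (\ref{neardiag}) and the test with $P_e$, its real part is at least
$$
\frac{\eta}{4d}-5s=200\eta^2-80\eta^2=120\eta^2 .
$$
Thus the positions of the diagonal entries of $Y_j$ of modulus at least $120\eta^2$ form a hitting set. Consequently, the diagonal matrix $\mathcal D:=\bigoplus_{j\in J}\diag(Y_j)$ has at least $2p\cdot\hit(\mathcal E)$ singular values that are at least $120\eta^2$.

Now consider the block matrix $\mathcal M$ with blocks
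$$
\mathcal M_{jl}:=(s_j-t_j)\,\frac{Y_j-Z_l}{s_j-t_l},\qquad j,l\in J .
$$
Its rank is at most $\ord(F)$, by Lemma~\ref{loewner}. Its diagonal blocks are $Y_j-Z_j$. For $j\ne l$ we have $|s_j-t_j|\le2\sigma$, $|s_j-t_l|\ge1/2$ and $\|Y_j-Z_l\|\le8$, so that $\|\mathcal M_{jl}\|\le32\sigma$. Therefore
$$
\|\mathcal M-\mathcal D\|\le4s+2(\eta^2+s)+2p\cdot32\sigma=99\eta^2<120\eta^2 .
$$
Hence the rank of $\mathcal M$ is at least $2p\cdot\hit(\mathcal E)$. This completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
Consider real, stable, $n$-by-$n$ rational matrix functions $G(\lam)$ and rational tolerances $\gamma$.
\begin{itemize}
\item[(a)] For every constant $\kappa\ge1$ there is $\vartheta>0$ such that, given $G(\lam)$, $\gamma$ and $k$, it is NP-hard to distinguish the two cases
$$
r_\gamma^s(G)\le k\qquad\mbox{and}\qquad n+r_{(1+\vartheta)\gamma}(G)>\kappa\,(n+k).
$$
\item[(b)] There is $c>0$ such that each of the numbers $r_\gamma(G)$, $r_\gamma^s(G)$ and $n+r_\gamma(G)$ is NP-hard to approximate within the factor $c\log(\mbox{input size})$.
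\item[(c)] There is $\vartheta>0$ such that the optimal $\Hi$ error at a given order is NP-hard to approximate within the factor $1+\vartheta$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply Theorem~\ref{known}(c) with $3\kappa/2$ in place of $\kappa$. This fixes $d$, and hence $\eta$. In Theorem~\ref{thm:hit} take $\gamma:=1+7\eta^2$, $\vartheta:=7\eta^2$ and $k:=2ph$. Then $(1+\vartheta)\gamma\le1+15\eta^2$ and $n=p$. If $\hit(\mathcal E)\le h$, then $r^s_\gamma(G)\le k$. If $\hit(\mathcal E)>3\kappa h/2$, then
$$
n+r_{(1+\vartheta)\gamma}(G)>3\kappa ph\ge\kappa(n+k).
$$

(b) For the function in Theorem~\ref{thm:hit}, all three numbers lie between $2p\cdot\hit(\mathcal E)$ and $3p\cdot\hit(\mathcal E)$. The size of its realization is polynomial in the size of $\mathcal E$. Now use Theorem~\ref{known}(d).

(c) Take $\kappa=1$ in (a). The optimal error at order $k$ is at most $\gamma$ in the first case and at least $(1+\vartheta)\gamma$ in the second. Halving $\vartheta$ gives the claim.
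\end{proof}

\section{Scalar approximation in the uniform norm is NP-hard}
For a scalar function there is no matrix rank in which to hide a combinatorial problem. We use instead a system of tests that a single pole can pass in exactly two ways.

\begin{exam}\label{ex:switch}\em
Let $\phi(z)=1/(1+uz)$, so that $\phi(0)=1$ and $\phi$ has at most one pole. The values $x:=\phi(1)$ and $y:=\phi(-1)$ satisfy $x+y-2xy=0$. Suppose that we require $x=\alpha-\frac25i$ and $y=\alpha'+\frac25i$ with real $\alpha,\alpha'$. A direct computation gives
\begin{equation}\label{switch}
x+y-2xy=\alpha+\alpha'-2\alpha\alpha'-\tfrac8{25}-\tfrac45i(\alpha-\alpha').
\end{equation}
For $\alpha'=\alpha$ this equals $-2(\alpha-\frac15)(\alpha-\frac45)$. So there are exactly two solutions, $\alpha=\alpha'=\frac15$ and $\alpha=\alpha'=\frac45$. They correspond to $\phi(z)=\beta/(\beta+iz)$ with $\beta=\frac12$ and $\beta=2$. These are two resonances with the same peak and different widths. $\blacksquare$
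\end{exam}

The width of a resonance is visible at distant frequencies, where the contributions of several resonances add up. This leads to a reduction from {\sc Partition}.

\begin{theorem}\label{thm:scalar}
Given a real, stable, scalar rational function $G(\lam)$, a rational $\gamma$ and an integer $k$, it is NP-hard to decide whether $r_\gamma^s(G)\le k$. It is also NP-hard to decide whether $r_\gamma(G)\le k$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_N$ be positive integers with sum $S$. Put $W:=2+N+S$ and $m:=N+1$. The instance of {\sc Partition} is solvable if and only if
\begin{equation}\label{part}
\sum_{j=1}^Na_j\beta_j=\tfrac54S\qquad\mbox{for some }\beta_1,\dots,\beta_N\in\{\tfrac12,2\}.
\end{equation}
For any choice of the $\beta_j$, the difference of the two sides is an integer multiple of $3/4$. Define the widths
$$
w_j:=\eps^2a_j\,\frac{m^2-j^2}{2m},\qquad j=1,\dots,N .
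$$
Thus $w_j=O(\eps^2)$ and $w_j\ge\eps^2/2$.

For a point or horizontal segment $I\subset\C$, let $I[b]$ be the rectangle obtained by enlarging $I$ by $b$ in each of the four axis directions. We attach a rectangle $\mathcal R_\omega$ to each of the following frequencies, where $j=1,\dots,N$:
$$
\begin{array}{c|c|c|c|c|c}
\omega&\eps^2&j-w_j&j&j+w_j&m\\ \hline
\rule{0pt}{2.6ex}\mathcal R_\omega&\{0\}[\eps^3]&I_+[\eps]&\{1\}[\eps]&I_-[\eps]&\{-\frac54i\eps^2S\}[\eps^3]
\end{array}
$$
Here $I_\pm:=[\frac15,\frac45]\pm\frac25i$. Let $\mathcal T_\omega$ consist of the four tests that confine a number to $\eps^3\mathcal R_\omega$. Apply Theorem~\ref{encode} with
$$
\eta:=2\eps^3,\qquad\delta:=\eps^6,\qquad L:=1,\qquad K:=2N ,
$$
to obtain $G(\lam)$. Set $k:=2N$ and $\gamma:=1+6\eta^2+\delta=1+25\eps^6$. We show that (\ref{part}) implies $r_\gamma^s(G)\le k$, and that $r_\gamma(G)\le k$ implies (\ref{part}). In both parts we write $h(t):=\eps^{-3}F(it)$ for the rescaled approximant.

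{\em Suppose that {\rm(\ref{part})} holds.} Define the real and stable function
$$
F(\lam):=\eps^3\sum_{j=1}^N\left(\frac{\beta_jw_j}{\lam+\beta_jw_j-ij}+\frac{\beta_jw_j}{\lam+\beta_jw_j+ij}\right),
$$
which has least order $2N$. Each fraction is $O(\eps^2)$ at distance at least $1/2$ from its peak. Hence $|h|\le2$ on the real line, and
$$
h(j)=1+O(\eps^2),\qquad h(j\pm w_j)=\frac{\beta_j}{\beta_j\pm i}+O(\eps^2),
$$
where $\beta_j/(\beta_j\pm i)$ is an endpoint of $I_\mp$. The $j$-th summand of $h(t)$ equals
$$
\frac{2\beta_jw_j(\beta_jw_j+it)}{(\beta_jw_j+it)^2+j^2}.
$$
This gives $h(\eps^2)=O(\eps^4)$ and $h(m)=-i\eps^2\sum_ja_j\beta_j+O(\eps^4)$. So $h(\omega)\in\mathcal R_\omega$ for every $\omega$. The derivative of $F(it)$ is $O(\eps)$, so $F(it)$ is $1$-Lipschitz. By Theorem~\ref{encode}(a), $\|G-F\|_\infty\le\gamma$.

{\em Suppose that $\ord(F)\le2N$ and $\|G-F\|_\infty\le\gamma$.} By Theorem~\ref{encode}(b), within $\eps^6$ of each $\omega$ there is a point at which the value of $h$ is within $O(\eps^3)$ of $\mathcal R_\omega$. Denote the points near $\eps^2$, $j-w_j$, $j$, $j+w_j$ and $m$ by $t_0$, $r_j$, $p_j$, $q_j$ and $t_*$, respectively.

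Extend the notation to $J:=\{\pm1,\dots,\pm N\}$ by
$$
w_{-j}:=w_j,\qquad p_{-j}:=-p_j,\qquad q_{-j}:=-r_j,\qquad r_{-j}:=-q_j .
$$
Since $F(\lam)$ is real, $h(-t)=\overline{h(t)}$. Hence for all $j\in J$ we have
\begin{equation}\label{values}
\begin{array}{c}
h(p_j)=1+O(\eps),\\[1ex]
x_j:=h(q_j)=\alpha_j-\frac25i+O(\eps),\qquad y_j:=h(r_j)=\alpha_j'+\frac25i+O(\eps),
\end{array}
\end{equation}
with $\alpha_j,\alpha_j'\in[\frac15,\frac45]$ and $\alpha_{-j}=\alpha_j'$. Moreover,
\begin{equation}\label{far}
h(t_0)=O(\eps^3),\qquad h(t_*)=-\tfrac54i\eps^2S+O(\eps^3).
\end{equation}

Write $\Lambda(s,t):=(h(s)-h(t))/(s-t)$, and consider the $2N$-by-$2N$ matrix $\mathbb L:=[\Lambda(p_j,q_l)]_{j,l\in J}$. By (\ref{values}), its off-diagonal entries are $O(1)$, and its diagonal entries are $d_j(1+O(\eps))$, where
$$
d_j:=-\frac{1-x_j}{w_j},\qquad|1-x_j|\ge\tfrac13 .
$$
Since $1/d_j=O(\eps^2)$, dividing the $j$-th row of $\mathbb L$ by $d_j$ gives $I+E$, where the entries of $E$ are $O(\eps)$. Thus $\mathbb L$ is invertible. Also $\Lambda(p_j,t_0)=1/j+O(\eps)$. So the solution of the linear system $\sum_l\Lambda(p_j,q_l)c_l=\Lambda(p_j,t_0)$, $j\in J$, satisfies
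\begin{equation}\label{coef}
c_l=-\frac{w_l}{l\,(1-x_l)}+O(\eps^3).
\end{equation}

Border $\mathbb L$ by the column belonging to $t_0$ and the row belonging to a point $s$. By Lemma~\ref{loewner}, the rank remains $2N$. Therefore
\begin{equation}\label{border}
\Lambda(s,t_0)=\sum_{l\in J}\Lambda(s,q_l)\,c_l\qquad\mbox{for every real } s\notin\{t_0\}\cup\{q_l: l\in J\}.
\end{equation}

First take $s=r_j$ in (\ref{border}). The left-hand side is $y_j/j+O(\eps)$. On the right-hand side, the terms with $l\ne j$ are $O(\eps^2)$, and
$$
\Lambda(r_j,q_j)=-\frac{y_j-x_j}{2w_j}\,(1+O(\eps)).
$$
By (\ref{coef}) and $w_j\ge\eps^2/2$, we obtain
$$
\frac{y_j}j=\frac{y_j-x_j}{2j(1-x_j)}+O(\eps),\qquad\mbox{that is,}\qquad x_j+y_j-2x_jy_j=O(\eps).
$$
The imaginary part of (\ref{switch}) gives $\alpha_j'=\alpha_j+O(\eps)$. The real part then shows that $\alpha_j$ is within $O(\eps)$ of $\frac15$ or $\frac45$. Hence there are $\beta_j\in\{\frac12,2\}$, with $\beta_{-j}=\beta_j$, such that
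$$
x_j=\frac{\beta_j}{\beta_j+i}+O(\eps),\qquad\frac{x_j}{1-x_j}=-i\beta_j+O(\eps).
$$

Next take $s=t_*$ in (\ref{border}). By (\ref{far}), the left-hand side is $-\frac54i\eps^2S/m+O(\eps^3)$. Since $\Lambda(t_*,q_l)=-x_l/(m-l)+O(\eps^2)$, the right-hand side equals, up to $O(\eps^3)$,
$$
\sum_{l\in J}\frac{-i\beta_lw_l}{l\,(m-l)}
=\sum_{l=1}^N\frac{-2i\beta_lw_l}{m^2-l^2}
=-\frac{i\eps^2}m\sum_{l=1}^Na_l\beta_l .
$$
Thus $\sum_la_l\beta_l-\frac54S=O(\eps)$. This number is an integer multiple of $3/4$, so it is zero. Hence (\ref{part}) holds.
\end{proof}

\begin{remark}\em
The lower bounds in Theorems~\ref{encode}, \ref{thm:hit} and~\ref{thm:scalar} use the error bound only at the centers $\pm\xi$. So the same reductions apply to minimax approximation by proper real rational functions on a given finite set of imaginary points. This is the type of problem to which methods such as~\cite{NT} are applied. Further, the substitution $\lam=(z-1)/(z+1)$ preserves the least order, stability and the uniform norm. So all our results in the uniform norm also hold on the unit circle.
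\end{remark}

\section{Approximation in the $\Ht$ norm is NP-hard}
The $\Ht$ norm does not control values at individual frequencies, so we need a different construction. We take a sum of nearly orthogonal modes of nearly equal norm. A good approximant must retain half of them. The error then depends, at second order, on which half is discarded.

Let $H^2$ be the Hardy space of the right half-plane. For $\re\mu>0$, the function $k_\mu(\lam):=1/(\lam+\bar\mu)$ satisfies $\langle f,k_\mu\rangle=f(\mu)$ for all $f\in H^2$. For points $\nu_1,\dots,\nu_k$ in the open right half-plane, define the Blaschke product
$$
\Theta(\lam):=\prod_{a=1}^k\frac{\lam-\nu_a}{\lam+\bar\nu_a}.
$$
The orthogonal complement $\mathcal K_\Theta$ of $\Theta H^2$ consists of the strictly proper functions with denominator $\prod_a(\lam+\bar\nu_a)$. The orthogonal projection of $k_\mu$ onto $\Theta H^2$ is $\overline{\Theta(\mu)}\,\Theta k_\mu$. We apply these standard facts entrywise to column vectors.

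For a real, stable, strictly proper column vector $G(\lam)$, set
$$
e_k(G):=\inf\{\|G-F\|_2:\ F\mbox{ is real and stable, }\ord(F)\le k\}.
$$
Only strictly proper $F(\lam)$ give a finite error. A stable, strictly proper column vector has least order at most $k$ exactly when its entries have a common denominator of degree $k$ with all roots in the open left half-plane. Hence $e_k(G)$ is the infimum of the distance from $G$ to $\mathcal K_\Theta$, taken over all $\Theta$ with $k$ zeros that are symmetric under conjugation. For such $\Theta$ the projection of $G$ onto $\mathcal K_\Theta$ is real.

Allowing unstable approximants does not change $e_k(G)$. Indeed, the antistable part of $F(\lam)$ is orthogonal to $H^2$, and removing it does not increase the order.

\begin{theorem}\label{thm:h2}
Let $a_1,\dots,a_{2N}\in\Z^q$ be nonzero vectors. Set
$$
M:=\min_{T\subset\{1,\dots,2N\},\ |T|=N}\Big\|\sum_{j\in T}a_j\Big\|^2,\qquad W:=2+N+\sum_j\|a_j\|^2 .
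$$
In polynomial time one can construct a real, stable, strictly proper $q$-by-$1$ function $G(\lam)$ such that
$$
e_{2N}(G)^2=2N+4\eps^2M+O(\eps^3).
$$
\end{theorem}

\begin{proof}
Let $J:=\{\pm1,\dots,\pm2N\}$. For $j\in J$ define
$$
m_j:=\eps a_{|j|},\qquad w_j:=\frac{\|m_j\|^2(1+j^2)}{2(1+\|m_j\|^2)},\qquad\mu_j:=w_j+ij,\qquad f_j:=(1-ij)\,m_jk_{\mu_j},
$$
and set $G:=\sum_{j\in J}f_j$. This is a sum of terms of the form (\ref{pair}). We have $w_j=O(\eps^2)$ and
\begin{equation}\label{gram1}
\|f_j\|_2^2=\frac{\|m_j\|^2(1+j^2)}{2w_j}=1+\|m_j\|^2 .
\end{equation}
For $j\ne l$,
$$
\langle f_j,f_l\rangle=m_j^Tm_l\,\frac{1+jl+i(l-j)}{w_j+w_l+i(l-j)}.
$$
Consequently
\begin{equation}\label{gram2}
\langle f_j,f_l\rangle=O(\eps^2),\qquad\re\langle f_j,f_l\rangle=m_j^Tm_l+O(\eps^4).
\end{equation}

Let $\Theta$ have $2N$ zeros, symmetric under conjugation, and put $z_j:=\Theta(\mu_j)$. Then $|z_j|\le1$. Multiplication by $\Theta$ is an isometry, so the squared distance from $G$ to $\mathcal K_\Theta$ is
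\begin{equation}\label{energy}
E(\Theta):=\Big\|\sum_{j\in J}\bar z_jf_j\Big\|_2^2=\sum_{j\in J}|z_j|^2+O(\eps^2).
\end{equation}
For a zero $\nu$ of $\Theta$ define
$$
\kappa_j(\nu):=1-\left|\frac{\mu_j-\nu}{\mu_j+\bar\nu}\right|^2=\frac{4w_j\re\nu}{(w_j+\re\nu)^2+(j-\im\nu)^2}\in(0,1].
$$
Then $|z_j|^2=\prod_\nu(1-\kappa_j(\nu))$, and hence $1-|z_j|^2\le\sum_\nu\kappa_j(\nu)$. Let $j(\nu)$ be an element of $J$ nearest to $\im\nu$. For $j\ne j(\nu)$ we have $|j-\im\nu|\ge1/2$, so that
\begin{equation}\label{kappa}
\kappa_j(\nu)\le\frac{4w_j\re\nu}{(\re\nu)^2+1/4}\le4w_j=O(\eps^2)\qquad\mbox{for } j\ne j(\nu).
\end{equation}
Call $\Theta$ {\em aligned} if the map $\nu\mapsto j(\nu)$ is injective on the $2N$ zeros, counted with multiplicity, and $\kappa_{j(\nu)}(\nu)\ge1-O(\eps^2)$ for each of them.

{\em Step 1: every $\Theta$ with $E(\Theta)\le2N+4\eps^2M$ is aligned.} Since $|J|=4N$ and $M=O(1)$, equation (\ref{energy}) gives
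\begin{equation}\label{captured}
\sum_{j\in J}(1-|z_j|^2)\ge2N-O(\eps^2).
\end{equation}
By (\ref{kappa}), the left-hand side is at most $\sum_\nu\kappa_{j(\nu)}(\nu)+O(\eps^2)$. This sum has $2N$ terms, each at most $1$. So each term is at least $1-O(\eps^2)$.

Let $U$ be the set of values $j(\nu)$. For $j\notin U$ we have $1-|z_j|^2=O(\eps^2)$, by (\ref{kappa}). So (\ref{captured}) gives $|U|\ge2N-O(\eps^2)$. Hence $|U|=2N$, and $\Theta$ is aligned.

{\em Step 2: the error for an aligned $\Theta$.} By (\ref{kappa}), $j(\nu)$ is the only index $j$ with $\kappa_j(\nu)\ge1/2$. Hence $j(\bar\nu)=-j(\nu)$. So the complement of $U$ in $J$ has the form $V=T\cup(-T)$, where $T\subset\{1,\dots,2N\}$ and $|T|=N$. The inequality $\kappa_{j(\nu)}(\nu)\ge1/2$ also gives $\re\nu\le8w_{j(\nu)}=O(\eps^2)$.

For $j=j(\nu)\in U$ we have $|z_j|^2\le1-\kappa_j(\nu)=O(\eps^2)$, so $z_j=O(\eps)$. For $j\in V$, every zero $\nu$ satisfies $|\mu_j+\bar\nu|\ge1/2$. Therefore
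$$
\frac{\mu_j-\nu}{\mu_j+\bar\nu}=1-\frac{2\re\nu}{\mu_j+\bar\nu}=1+O(\eps^2),\qquad\kappa_j(\nu)=O(\eps^4).
$$
It follows that $z_j=1+O(\eps^2)$ and $|z_j|^2=1+O(\eps^4)$ for $j\in V$.

Now expand the norm in (\ref{energy}). By (\ref{gram2}), the cross terms with an index in $U$ are $O(\eps^3)$. By (\ref{gram1}) and (\ref{gram2}), the terms with both indices in $V$ add up to
$$
\sum_{j\in V}(1+\|m_j\|^2)+\sum_{j,l\in V,\ j\ne l}m_j^Tm_l+O(\eps^4)=2N+\Big\|\sum_{j\in V}m_j\Big\|^2+O(\eps^4).
$$
Hence
\begin{equation}\label{final}
E(\Theta)=2N+4\eps^2\Big\|\sum_{j\in T}a_j\Big\|^2+\sum_{j\in U}|z_j|^2\|f_j\|_2^2+O(\eps^3).
\end{equation}

{\em Step 3: conclusion.} Step~1 and (\ref{final}) show that $E(\Theta)\ge2N+4\eps^2M-O(\eps^3)$ for every $\Theta$. Conversely, let $T$ attain the minimum $M$, and let $\Theta$ have the zeros $\mu_j$ with $|j|\notin T$. This $\Theta$ is aligned, and $z_j=0$ for $j\in U$. So (\ref{final}) gives $E(\Theta)=2N+4\eps^2M+O(\eps^3)$.
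\end{proof}

\begin{corollary}\label{cor:h2}
\begin{itemize}
\item[(a)] Given a real, stable, strictly proper scalar function $G(\lam)$, an integer $k$ and a rational number $\gamma$, it is NP-hard to decide whether $e_k(G)^2\le\gamma$.
\item[(b)] Unless $\mathrm P=\mathrm{NP}$, there is no fully polynomial-time approximation scheme for $e_k(G)$ for systems with one input and several outputs.
\end{itemize}
\end{corollary}

\begin{proof}
The error term in Theorem~\ref{thm:h2} is smaller than $\eps^2$, and $M$ is an integer. So, for any integer $M_0$,
\begin{equation}\label{threshold}
\begin{array}{lcl}
M\le M_0&\Longrightarrow&e_{2N}(G)^2\le2N+\eps^2(4M_0+1),\\[0.5ex]
M>M_0&\Longrightarrow&e_{2N}(G)^2\ge2N+\eps^2(4M_0+3).
\end{array}
\end{equation}

(a) Let $b_1,\dots,b_N$ be an instance of {\sc Partition} with sum $S$, and put $b_j:=0$ for $N<j\le2N$. The instance is solvable if and only if $\sum_{j\in T}b_j=S/2$ for some $T$ with $|T|=N$. The integers $a_j:=4(2Nb_j-S)+1$ are nonzero, and for $|T|=N$ we have
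$$
\sum_{j\in T}a_j=4N\Big(2\sum_{j\in T}b_j-S\Big)+N .
$$
So $M=N^2$ if the instance is solvable, and $M\ge9N^2$ otherwise. Now apply (\ref{threshold}) with $M_0:=N^2$.

(b) Take a graph with $2N$ vertices and orient its edges. Let $a_j$ be the signed incidence vector of the vertex $j$, with one more entry equal to $1$. For $|T|=N$, the number $\|\sum_{j\in T}a_j\|^2-N^2$ counts the edges that leave $T$. Thus $M-N^2$ is the size of a minimum bisection. Here $W$, and hence $1/\eps$, is polynomially bounded. So the two cases in (\ref{threshold}) differ by an inverse polynomial relative amount. The claim follows from Theorem~\ref{known}(b).
\end{proof}

\section{Conclusions and future work}
For an exactly known rational matrix function, minimal realization yields a linearization of the dimension prescribed in~\cite{AB} in polynomial time. We have shown that no comparable method exists once a tolerance is allowed, unless $\mathrm P=\mathrm{NP}$. The smallest dimension cannot be approximated within any constant factor, even with a small fixed relaxation of the tolerance. Optimal $\Hi$ and $\Ht$ model reduction are NP-hard already for scalar systems. The hardness does not come from the requirement of stability, since our lower bounds hold without it.

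Three questions remain open. The first is whether the optimal $\Hi$ error at a given order can be approximated within some constant factor in polynomial time. Corollary~\ref{cor:main} only excludes factors close to $1$. The second is whether scalar systems admit approximation schemes in either norm. The third is whether the decision problems belong to NP, which we have not claimed.

\end{document}
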